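\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{A greedy proof of the Mubayi--Verstra\"ete theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mubayi and Verstra\"ete showed that an $F$-free $(n,d,\lambda)$-graph yields the Ramsey bound $r(F,t) > n\log^2\!n/(20\lambda)$ for $t=\lceil 2n\log^2\!n/d\rceil$. We give a one-page proof from the definitions, with the same constants. The Ramsey graph is chosen one vertex at a time, and a single inequality shows that a suitable vertex is always available. This replaces both the Alon--R\"odl count of independent sets and the random sampling and deletion that follow it.
\end{abstract}

\section{Introduction}

For a graph $F$, let $r(F,t)$ be the least number of vertices that forces a graph to contain either a copy of $F$ or $t$ independent vertices, and put $r(s,t)=r(K_s,t)$. For fixed $s\ge3$ and large $t$, there are positive constants $c_s,C_s$ with
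\begin{equation}\label{known}
c_s\frac{t^{s-1}}{(\log t)^{2s-4}} \le r(s,t) \le C_s\frac{t^{s-1}}{(\log t)^{s-2}}.
\end{equation}
Logarithms are natural throughout. The upper bound is due to Ajtai, Koml\'os and Szemer\'edi~\cite{AKS}. The lower bound was proved for $s=4$ by Mattheus and Verstra\"ete~\cite{MaV} and for all $s$ by Brada\v{c}~\cite{B}, and the recent preprints~\cite{C,O} determine the power of the logarithm for $s\ge4$. Both~\cite{MaV} and~\cite{B} grew out of a theorem of Mubayi and Verstra\"ete~\cite{MV} that converts pseudorandom $F$-free graphs into Ramsey graphs for general $F$. The purpose of this note is to give a simpler proof of that theorem.

\medskip

Let $G$ be a $d$-regular graph on $n$ vertices with adjacency eigenvalues $d=\lambda_1\ge\dots\ge\lambda_n$. It is called an {\em $(n,d,\lambda)$-graph} if $|\lambda_i|\le\lambda$ for all $i\ge2$.

\begin{thm}[Mubayi--Verstra\"ete~\cite{MV}]\label{main}
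Let $G$ be an $F$-free $(n,d,\lambda)$-graph with $d\ge1$ and $\lambda>1/2$, and let $t=\lceil 2n\log^2\!n/d\rceil$. In the case $20\lambda<\log^2\!n$, assume that $F$ is connected or has at most $n/2$ vertices. Then
\begin{equation}\label{bound}
r(F,t) > \frac{n\log^2\!n}{20\lambda}.
\end{equation}
\end{thm}

The assumption for small $\lambda$ is missing from the arXiv statement of~\cite{MV}, but it cannot simply be dropped. Let $F$ consist of one edge and $n-1$ isolated vertices. Then $K_n$ is an $F$-free $(n,n-1,1)$-graph, while an $F$-free graph on $n+1$ vertices has no edges. So $r(F,t)\le n+1$ for large $n$, contrary to (\ref{bound}). The proof in~\cite{MV} uses $\log^2\!n/(2e^2\lambda)$ as a probability, and therefore needs $2e^2\lambda\ge\log^2\!n$. Theorem~\ref{main} includes all of that range with no assumption on $F$.

To see the link with (\ref{known}), suppose that $G$ is $K_s$-free with the optimal parameters $n=\Theta(q^{2s-3})$, $d=\Theta(q^{2s-4})$ and $\lambda=O(q^{s-2})$. Then $t=\Theta(q\log^2\!q)$, and (\ref{bound}) gives $r(s,t)=\Omega(q^{s-1}\log^2\!q)=\Omega(t^{s-1}/\log^{2s-4}t)$. This is the conditional bound of~\cite{MV}, where Theorem~\ref{main} is also applied to cycles.

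\medskip

The earlier proofs known to us have two stages. The first bounds the number of independent $t$-sets in $G$. In~\cite{MV} this bound is derived from a theorem of Alon and R\"odl~\cite{AR}. They list an independent set vertex by vertex, separate the steps that shrink the common non-neighborhood substantially from those that do not, and sum over the possible patterns of steps; see also the marked trees of~\cite{B}. Verstra\"ete's survey~\cite{V}, which has $8e^2$ in place of $20$, uses instead the Kleitman--Winston algorithm~\cite{KW} in the form given in~\cite{KLRS}. The second stage takes a random set of vertices and deletes a vertex from each independent $t$-set that survives.

Our proof has one stage. We give each independent set a weight, namely a fixed power of the size of its common non-neighborhood, and we add vertices greedily so as to keep the total weight small. There are no types of steps, no encoding algorithm, no estimates of binomial coefficients, and no sampling or deletion. The tools are Cauchy--Schwarz and the convexity of the exponential function.

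The closest earlier work is~\cite{AR}, and the idea of following the common non-neighborhood comes from there. The eigenvalue estimate (\ref{mixing}) is the usual computation behind the expander mixing lemma~\cite[Section~9.2]{AS}. Greedy choice against a sum of weights goes back to Erd\H{o}s and Selfridge~\cite{ES}.

\section{Proof of Theorem \ref{main}}

Let $V=V(G)$, let $N(v)$ be the neighborhood of $v$, and put $k=(n/d)\log n$. The proof rests on the following inequality.

\begin{lem}\label{power}
For every $S\subseteq V$,
\[
\sum_{v\in S}|S\setminus N(v)|^k \le \frac{3\lambda n}{d}\,|S|^k.
\]
\end{lem}

\begin{proof}
We may assume $s=|S|>0$. Put $\mu=ds/n$ and $y_v=|N(v)\cap S|/\mu$, and let $A$ be the adjacency matrix of $G$. The vector $x=\mathbf 1_S-(s/n)\mathbf 1$ is orthogonal to $\mathbf 1$, so $\|Ax\|\le\lambda\|x\|\le\lambda\sqrt s$. Since $(Ax)_v=\mu(y_v-1)$, Cauchy--Schwarz gives
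\begin{equation}\label{mixing}
\sum_{v\in S}|1-y_v| \le \frac{\sqrt s\,\|Ax\|}{\mu} \le \frac{\lambda n}{d}.
\end{equation}
For each $v$ we have
\[
\frac{|S\setminus N(v)|^k}{s^k} = \Bigl(1-\frac{dy_v}{n}\Bigr)^k \le n^{-y_v} \le |1-y_v|+\frac1n .
\]
The last step is clear if $y_v\ge1$, and otherwise $n^{-y_v}\le(1-y_v)+y_v/n$ by convexity. By (\ref{mixing}), the sum over $v\in S$ is at most $\lambda n/d+1\le3\lambda n/d$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Put $T=n\log^2\!n/d$ and $m=\lfloor n\log^2\!n/(20\lambda)\rfloor$, so that
\[
n^k=e^T,\qquad \lambda m/d\le T/20,\qquad t\ge 2T.
\]
It suffices to find an $F$-free graph with at least $m$ vertices and no independent $t$-set.

Suppose first that $m\le n/2$. For $I\subseteq V$, let $S(I)$ be the set of all vertices of $G$ with no neighbor in $I$. For $U\subseteq V$ define
\[
\Phi(U)=\sum_{\substack{I\subseteq U\\ I\text{ independent}}}|S(I)|^k .
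\]
Then $\Phi(\emptyset)=n^k=e^T$. Every term is at least $1$, because $I\subseteq S(I)$ and $S(\emptyset)=V$.

Adding a vertex $v$ to $U$ creates one new independent set $I\cup\{v\}$ for each independent $I\subseteq U$ with $v\in S(I)$, and the new term is $|S(I)\setminus N(v)|^k$. Applying Lemma~\ref{power} to each $S(I)$ therefore gives
\[
\sum_{v\notin U}\bigl(\Phi(U\cup\{v\})-\Phi(U)\bigr) \le \frac{3\lambda n}{d}\,\Phi(U).
\]
If $|U|\le n/2$, this sum has at least $n/2$ terms, so some $v\notin U$ satisfies $\Phi(U\cup\{v\})\le(1+6\lambda/d)\Phi(U)$. Start from the empty set and add such a vertex $m$ times. The resulting $m$-set $U$ has
\begin{equation}\label{final}
\Phi(U) \le e^{T+6\lambda m/d} \le e^{1.3T} < 4^T \le 2^t .
\end{equation}
The subsets of an independent $t$-set in $U$ would contribute at least $2^t$ to $\Phi(U)$. Hence there is no such set, and $G[U]$ is the required graph.

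If $n/2<m\le n$, then $G$ itself will do. Indeed, when $S$ is independent, $y_v=0$ for all $v\in S$, so (\ref{mixing}) gives the familiar bound $\alpha(G)\le\lambda n/d$ on the independence number, and $\lambda n/d\le2\lambda m/d<t$. This proves the theorem for $m\le n$. The case $m>n$, which the earlier proofs do not cover, is settled in the next section. \qed

\section{The case of small $\lambda$}\label{small}

Suppose $m>n$. Then $20\lambda<\log^2\!n$, so $F$ is connected or has at most $n/2$ vertices. In either case, $G$ has an induced subgraph $G_0$ on at least $n/2$ vertices that is $F_0$-free for some component $F_0$ of $F$. If $F$ is connected, take $G_0=G$. Otherwise, embed the components of $F$ disjointly in $G$, one after another. As $G$ is $F$-free, this fails at some component $F_0$, and we let $G_0$ be induced by the unused vertices.

Now take $\lceil 2m/n\rceil\le3m/n$ disjoint copies of $G_0$. This graph has at least $m$ vertices. It contains no $F_0$, since $F_0$ is connected, and so it contains no $F$. Its independence number is at most $(3m/n)(\lambda n/d)\le3T/20<t$. \qed

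\section{Concluding remarks}

$\bullet$ The polarity graphs used in~\cite{MV} are regular only if their loops are kept. Theorem~\ref{main} holds for such graphs too, for $n\ge3$. Here a loop at $v$ means $v\in N(v)$ and $A_{vv}=1$, and loops are ignored when we speak of independent sets and copies of $F$. Only two lines of the proof change. First, $S(I)$ may be empty. However, if $J\subseteq U$ is an independent $t$-set, then $S(I)\supseteq J\setminus I\ne\emptyset$ for every proper subset $I$ of $J$, and the empty set contributes $n^k\ge2$, so still $\Phi(U)\ge2^t$. Second, an independent set $S$ has $y_v\le1/\mu$ for $v\in S$, so (\ref{mixing}) gives $\alpha(G)\le(\lambda+1)n/d\le3\lambda n/d$. The graphs used for $m>n/2$ then have independence number at most $9T/20<t$.

\medskip

$\bullet$ Although we did not need to count the independent sets of $G$, Lemma~\ref{power} does this as well. Let $W_j$ be the sum of $|S(I)|^k$ over the independent $j$-sets of the loopless graph $G$. The lemma gives $(j+1)W_{j+1}\le(3\lambda n/d)W_j$. So for every integer $j\ge2T$, the number of independent $j$-sets is at most
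\[
W_j \le \frac{e^T}{j!}\Bigl(\frac{3\lambda n}{d}\Bigr)^j \le \Bigl(\frac{3e^{3/2}\lambda n}{dj}\Bigr)^j \le \Bigl(\frac{7\lambda}{\log^2\!n}\Bigr)^j .
\]
This is the form of the Alon--R\"odl theorem used in~\cite{MV}, with $7$ in place of $2e^2$.

\medskip

$\bullet$ The greedy rule does not depend on $m$. By the first inequality in (\ref{final}), it produces a single sequence of distinct vertices $v_1,v_2,\dots$ such that
\[
\alpha\bigl(G[\{v_1,\dots,v_j\}]\bigr)\le\frac{n\log^2\!n+6\lambda j}{d\log 2}\qquad\text{for all } j\le n/2 .
\]
The rule is deterministic, but evaluating $\Phi$ directly may take time exponential in $t$. It therefore does not provide the explicit choice of $U$ asked for in~\cite{MV}.

\end{document}
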